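\documentclass[11pt]{article}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{Primitive Generalized Fermat Equations}\\[1mm]
       $Ax^3+By^5=Cz^p$\\[3mm]
       \large Families of coefficients for every prime $p\geq7$}
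\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every prime $p\geq7$ and all integers $a,b\geq3$, the
equations
\[
 5^ax^3+3^by^5=z^p,\qquad x^3+3^by^5=5^az^p,\qquad 5^ax^3+y^5=3^bz^p
\]
have no solution with pairwise coprime terms. In particular, the Hasse
principle for coprime solutions fails in every signature $(3,5,p)$ with
$p\geq 7$. Chocian solved $x^3+y^5=z^7$, and a formal proof of Beal's
conjecture has since been reported. Neither statement covers these
equations.

We determine the reduction at $3$ and $5$ of the Frey surface of Pacetti
and Villagra Torcomian, and we find the relevant Hilbert newforms over
$\Q(\sqrt5)$ from characters of the icosahedral group. These calculations
are done by hand, and no exceptional prime remains. For $p=7$ we also
extend Chocian's theorem to further coefficients, including
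$x^3+y^5=Cz^7$ for $C=125$, $625$ and $3125$. That part rests on
computations of Putz and Chocian.
\end{abstract}

\begin{quote}\small
\textit{2020 Mathematics Subject Classification.}
Primary 11D41; Secondary 11F41, 11F80, 11G10.\par
\textit{Keywords.} Generalized Fermat equations; Frey abelian surfaces;
Hilbert modular forms; Hasse principle.
\end{quote}

\tableofcontents

\section{Introduction: beyond unit coefficients}

\subsection{The equations and the theorems}

Let $A,B,C$ be pairwise coprime positive integers and let $p\geq7$ be
prime. An integer solution of
\begin{equation}\label{eq:general}
                         Ax^3+By^5=Cz^p
\end{equation}
is called \emph{primitive} if $xyz\neq0$ and the three terms are pairwise
coprime. Negative values and the values $\pm1$ are allowed. Chocian
\cite{Chocian} proved that there is no primitive solution when $A=B=C=1$
and $p=7$. Our main result lets both the coefficients and the exponent
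vary.

\begin{theorem}\label{thm:main}
Let $p\geq7$ be prime and let $a,b\geq3$ be integers. The equations
\begin{align}
 5^ax^3+3^by^5&=z^p,\tag{I}\\
 x^3+3^by^5&=5^az^p,\tag{II}\\
 5^ax^3+y^5&=3^bz^p\tag{III}
\end{align}
have no primitive solution. In every primitive solution of
\begin{equation}
 x^3+y^5=3^b5^az^p,\tag{IV}
\end{equation}
the integer $z$ is even.
\end{theorem}

The theorem clearly persists when $p$ is replaced by any multiple of $p$.
Some lower bound on $a$ and $b$ is necessary, since for every odd $p$
\begin{equation}\label{eq:examples}
 2^3+3(-1)^5=5\cdot1^p,\qquad
 5\cdot1^3+(-2)^5=3^3(-1)^p,\qquad
 7^3+2^5=3\cdot5^3\cdot1^p.
\end{equation}

\begin{corollary}\label{cor:hasse}
For every prime $p\geq7$, each of the equations
\[
 625x^3+81y^5=z^p,\qquad x^3+81y^5=625z^p,\qquad 625x^3+y^5=81z^p
\]
has a nonzero real solution and, for every prime $\ell$, a solution in
$\Z_\ell^3$ that is nonzero modulo $\ell$. None has an integer solution with
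$\gcd(x,y,z)=1$.
\end{corollary}

At the exponent $7$ more can be proved. Call $(A,B,C)$ \emph{admissible} if
$ABC$ divides a power of $105$, if $3\nmid A$, $5\nmid B$ and $7\nmid C$,
and if each of the following six valuations is either zero or as indicated:
\begin{equation}\label{eq:admissible}
\begin{array}{ll}
 \ord_3B\geq7,\ \ \not\equiv1\pmod5;\qquad
   &\ord_3C\geq7,\ \ \not\equiv6\pmod7;\\
 \ord_5A\geq3,\ \ \not\equiv1\pmod3;
   &\ord_5C\geq3,\ \ \not\equiv6\pmod7;\\
 \ord_7A\geq2,\ \ \not\equiv1\pmod3;
   &\ord_7B\geq4,\ \ \not\equiv1\pmod5.
\end{array}
\end{equation}

\begin{theorem}\label{thm:seven}
Let $(A,B,C)$ be admissible. Suppose that $C>1$, or that $7\mid B$, or that
$A$ and $B$ both exceed $1$. Then $Ax^3+By^5=Cz^7$ has no primitive
solution.
\end{theorem}

Examples are $x^3+y^5=Cz^7$ with $C\in\{125,625,3125\}$, and
$x^3+7^4y^5=z^7$. The theorem also settles (IV) for $p=7$ whenever its
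coefficients are admissible.

\subsection{Prior work}

Darmon and Granville \cite{DG} showed that each equation
\eqref{eq:general} has finitely many primitive solutions, and they raised
the question of the Hasse principle for generalized Fermat equations. See
\cite{DKKRSW} for recent work on that question in signature $(2,2,n)$.

For $x^3+y^5=z^7$, Dahmen and Siksek \cite{DS} attached a septic algebra to
a solution and treated the cases in which it is not a field. Putz
\cite{Putz} reduced the remaining case to seven fields, and Chocian
\cite{Chocian} excluded them.

For varying $p$, the closest work is that of Pacetti and Villagra Torcomian
\cite{PVT}, which follows Darmon's program \cite{Darmon} and the
hypergeometric constructions of \cite{GP}. They prove, by computer
elimination of newforms, that $x^3+y^5=z^p$ has no primitive solution with
$z$ odd and divisible by $3$ or $5$, for $p$ outside an explicit finite
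set. Their other main conclusion, like that of \cite{CPV}, assumes a large
image conjecture. Equations with coefficients in signature $(2,r,p)$ are
studied in \cite{CKV}, and Chiba \cite{Chiba} treats $x^4+y^5=z^p$.

Chiba also reports \cite[\S1.3]{Chiba} that OpenAI released a Lean proof of
Beal's conjecture on 15 December 2026, and that it has been checked
independently. We have not examined that proof and do not use it. We regard
the case $A=B=C=1$ as settled by it for every $p$, and claim nothing new
there. Beal's conjecture concerns equations whose three terms are perfect
powers. It therefore contains the cases of our theorems in which the
coefficients can be absorbed into the variables, such as (I) with $3\mid a$
and $5\mid b$. It does not apply to the others, for instance to the
equations of Corollary~\ref{cor:hasse}. We know of no earlier equation
\eqref{eq:general} with coefficients, locally soluble everywhere, that has
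been solved for all primes $p\geq7$.

\subsection{What is new}

Choosing coefficients for which the modular method ends at a very small
level is an old idea; it appears in Serre's work on
$x^p+y^p=L^\alpha z^p$ \cite{Serre}. Three observations make it work here.

\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.2em]
\item In the families (I)--(IV), the Frey surface is tamely ramified at $3$
and $5$. Explicit models give its inertial types and the signs of its
toric reductions.
\item For these types the space of Hilbert modular forms consists of the
$A_5$-invariants in a representation of $\PGL_2(\F_9)\times\PGL_2(\F_5)$.
The spaces have dimension at most one, so their eigenvalues are short
character sums.
\item The signs exclude the reducible residual representations in
(I)--(III), so no large image hypothesis is needed. They also exclude one
newform that the traces at $2$ cannot.
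\end{enumerate}
Theorem~\ref{thm:seven} has a different proof. We show that admissible
coefficients produce no new local septic algebras, so that Putz's
enumeration applies to them unchanged.

\subsection{A map of the proof}

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.43\textwidth}
                    >{\raggedright\arraybackslash}p{.37\textwidth}l@{}}
\toprule
step & source & section\\
\midrule
Frey surface, modularity, level lowering & quoted & \ref{sec:frey}\\
reduction away from $15$ & known for unit coefficients; reproved
  & \ref{sec:reduction}\\
types and signs at $3$ and $5$ & computed here & \ref{sec:reduction}\\
newforms of these types & standard method; computed here & \ref{sec:forms}\\
the two residual alternatives & excluded here
  & \ref{sec:reducible}, \ref{sec:irreducible}\\
exponent $7$ & new local comparison; quoted global results
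  & \ref{sec:seven}\\
\bottomrule
\end{tabular}
\end{center}

\section{The Frey surface}\label{sec:frey}

\paragraph{Provenance.}
The curve below and the statements (M) and (L) are taken from the
literature.

\medskip
Put $F=\Q(\sqrt5)$, $\varphi=(1+\sqrt5)/2$ and $\OO=\Z[\varphi]$. The
narrow class number of $F$ is one. The primes
\[
 \q_2=(2),\qquad \q_3=(3),\qquad \q_5=(\sqrt5)
\]
have norms $4$, $9$ and $5$. Let $\chi$ and $\kappa$ be the quadratic
characters of $G_F$ belonging to $F(\sqrt{-3})$ and to
$\Q(\zeta_5)=F\bigl(\sqrt{-\sqrt5\varphi}\bigr)$. Among finite primes they
ramify only at $\q_3$ and $\q_5$ respectively, and
\begin{equation}\label{eq:values}
 \chi(\q_2)=1,\qquad \chi(\q_5)=\kappa(\q_2)=\kappa(\q_3)=-1.
\end{equation}

For $t\in\Q\setminus\{0,1\}$, let $J_t$ be the Jacobian of
\begin{equation}\label{eq:curve}
 \mathcal C_t:\quad Y^2=f_t(X)=5X^6-12X^5+10tX^3+t^2.
\end{equation}
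The substitution $Y=2V+5X^3+t$ gives a model that is also useful at $2$:
\begin{equation}\label{eq:integral}
 V^2+(5X^3+t)V+5X^6+3X^5=0.
\end{equation}
We use two results.

\begin{description}[leftmargin=2.4em]
\item[(M)] The surface $J_t$ has real multiplication by $F$, defined over
$F$. For every $t\in\Q\setminus\{0,1\}$, the resulting two-dimensional
representations of $G_F$ have cyclotomic determinant and are attached to a
Hilbert newform of parallel weight $2$ and trivial character. The curve is
the realization in \cite[\S\S1.3, 7]{PVT} of the hypergeometric motive with
parameters $(\frac13,-\frac13),(\frac15,-\frac15)$. Modularity is
\cite[Theorem~2.4(1)]{PVT}, from \cite[Theorem~6.3]{GP}. See also
\cite[\S6.2]{Chocian}.

\item[(L)] Let $p\geq7$. Let $f$ be a newform over $F$ of parallel weight
$2$, trivial character and level $\mathfrak m\mathfrak n$, where
$\mathfrak m$ is supported on $\{\q_3,\q_5\}$ and $\mathfrak n$ is
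squarefree and prime to $15$. Suppose that a mod $p$ representation of $f$
is irreducible, unramified outside $15p$, and finite flat above $p$. Then
it arises from a newform of parallel weight $2$, trivial character and
level dividing $\mathfrak m$. This is level lowering
\cite{Fujiwara,Jarvis,Rajaei}, assembled as in \cite[Theorem~7]{FS}.
\end{description}
Compatibility of local and global Langlands correspondences
\cite{Carayol} is used without comment.

Until the end of Section~\ref{sec:irreducible}, fix a primitive solution of
one of (I)--(IV). Write that equation as \eqref{eq:general} and put
\begin{equation}\label{eq:t}
 t=-\frac{By^5}{Ax^3},\qquad\text{so that}\qquad
 t-1=-\frac{Cz^p}{Ax^3}.
\end{equation}
Fix a prime $\p\mid p$ of $F$, and let $\rho_t$ be the $\p$-adic
representation of $J_t$.

\section{Reduction of the Frey surface}\label{sec:reduction}

\paragraph{Provenance.}
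For unit coefficients, the reduction away from $15$ is described in
\cite[Theorem~2.1]{PVT}, and the traces $0$ and $-1$ at $\q_2$ occur in
\cite[\S6.2]{Chocian}. Conductors at the wild primes are computed for that
case in \cite[\S3]{PVT}, and potentially multiplicative reduction near
$t=1$ is proved for general signatures in \cite{CPV}. We argue directly
from the curve, because we need other valuations of $t$ and also the signs.

\medskip
Suppose that a twist of $J_t$ has toric reduction at $\q\nmid p$, and that
Frobenius acts on the character group of the torus by a scalar
$\epsilon=\pm1$. Then inertia acts unipotently on the $\p$-adic
representation, and Frobenius has trace $\epsilon(N\q+1)$ on its
semisimplification. We call this \emph{type} $\St^\epsilon$. For a stable
fibre with two rational nodes accounting for the torus, $\epsilon=1$ if the
branches at both nodes are rational, and $\epsilon=-1$ if they are rational
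at neither.

An unramified representation has \emph{type} $1$. A representation has
\emph{type} $\Theta$ at $\q_3$, respectively at $\q_5$, if inertia acts
through a cyclic group of order $5$, respectively $3$, and a generator has
eigenvalues $\zeta^{\pm1}$. Since $9\equiv-1\pmod5$ and $5\equiv-1\pmod3$,
Frobenius exchanges the two eigenlines. As $p\geq7$, \emph{a representation
of type $\Theta$ is absolutely irreducible modulo $\p$.} The types $1$,
$\St^\pm$ and $\Theta$ have conductor exponents $0$, $1$ and $2$.

We shall repeatedly use the identities
\begin{equation}\label{eq:f1}
\begin{gathered}
 f_1=(X^2-X-1)^2\,q(X),\qquad q(X)=5X^2-2X+1,\qquad
 q(\varphi)=3\sqrt5\varphi,\\
 f_{1+\delta}=f_1+\delta(10X^3+2)+\delta^2.
\end{gathered}
\end{equation}

\subsection{Primes not dividing $15$}

\begin{lemma}\label{lem:away}
Let $\q\nmid15$ be a prime of $F$. Then $J_t$ is semistable at $\q$. The
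module $J_t[p]$ is unramified at $\q$ if $\q\nmid p$, and finite flat if
$\q\mid p$. The trace of Frobenius at $\q_2$ on $\rho_t$ modulo $\p$ is
$0$, $-1$ or $-5$, according as $y$, $x$ or $z$ is even.
\end{lemma}

\begin{proof}
Let $\ell$ be the prime below $\q$. There are four cases.

\emph{$\ell\nmid xyz$.} Here $\ell$ is odd and $t\not\equiv0,1$. We have
$f_t'=30X^2(X^3-2X^2+t)$, and substituting $t=2X^2-X^3$ in $f_t$ gives
$-4X^4(X^2-X-1)$. A repeated root therefore forces $t=0$ or $t=1$. So the
reduction is good.

\emph{$\ell\mid y$.} Write $t=\ell^{5k}u$ with $u$ a unit, and replace
$(X,V)$ by $(\ell^{2k}X,\ell^{5k}V)$ in \eqref{eq:integral}. The reduction
is $V^2+uV+3X^5=0$, which is smooth of genus two. For $\ell=2$ it has $3$
points over $\F_2$ and $5$ over $\F_4$. Its Frobenius polynomials over
these fields are therefore $T^4+4$ and $(T^2+4)^2$, and the trace at $\q_2$
is $0$.

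\emph{$\ell\mid x$.} Write $t=\ell^{-3k}u$ and replace $(X,V)$ by
$(\ell^{-k}X,\ell^{-3k}V)$. The reduction is $V^2+(5X^3+u)V+5X^6=0$, again
smooth of genus two. For $\ell=2$ it has $3$ points over $\F_2$ and $7$
over $\F_4$. The Frobenius polynomials are $T^4+T^2+4$ and $(T^2+T+4)^2$,
and the trace at $\q_2$ is $-1$.

\emph{$\ell\mid z$.} Now $n=\ord_\ell(t-1)$ is a positive multiple of $p$.
The reduction is the fibre of \eqref{eq:integral} at $t=1$. It is
irreducible, and its only singular points are $(\varphi,-\varphi^5)$ and
the conjugate point. This follows from \eqref{eq:f1} for odd $\ell$, and by
inspection for $\ell=2$.

The tangent cone at $(\varphi,-\varphi^5)$ has discriminant
$f_1''(\varphi)/2=15\sqrt5\varphi$, a unit at $\q$. The point is therefore
a node, whose branches are permuted through the character $\chi\kappa$. The
conjugate discriminant $15\sqrt5\varphi^{-1}$ has the same square class.
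Thus the reduction is toric with sign $\chi\kappa(\q)$. By
\eqref{eq:values}, the trace at $\q_2$ is $-5$.

The $t$-derivative of \eqref{eq:integral} is $V$, which is a unit at both
nodes. Each node therefore has local equation
$uv=(t-1)\cdot\text{unit}$, and the monodromy pairing is $n$ times the
identity. Over an unramified extension, $J_t$ is consequently the rigid
quotient of $\mathbf G_m^2$ by a lattice of periods whose valuations are
divisible by $p$. Modulo $p$th powers these periods are units. So $J_t[p]$
extends to a finite flat group scheme, which is \'etale if $\ell\neq p$.
\end{proof}

\subsection{The prime above $3$}

\begin{lemma}\label{lem:three}
If $\ord_3t\geq3$, then $\rho_t$ has type $1$ or $\Theta$ at $\q_3$. If
$\ord_3(t-1)\geq3$, then $\rho_t\otimes\chi$ has type $1$ or $\St^-$ at
$\q_3$.
\end{lemma}

\begin{proof}
Suppose first that $t=27\tau$ with $\tau$ integral at $3$. Replacing
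$(X,V)$ by $(3X,27V)$ gives
\[
 V^2+(5X^3+\tau)V+5X^6+X^5=0.
\]
If $\tau$ is a unit, the reduction is $Y^2=-X^6-X^5+\tau X^3+1$. The right
side has derivative $X^4$, so the reduction is good.

If $3\mid\tau$, replace $(X,V)$ by $(\tau^{2/5}X,\tau V)$. The reduction is
then the smooth curve $V^2+V+X^5=0$. When $5\mid\ord_3\tau$, the extension
used is unramified and the type is $1$. Otherwise inertia acts on this
curve through the automorphisms $X\mapsto\zeta_5^iX$. The quotient has
genus zero, so a generator has no eigenvalue $1$ on the Tate module. The
determinant of $\rho_t$ is unramified, and so the type is $\Theta$.

Now suppose that $t=1+27\delta_0$ with $\delta_0$ integral at $3$. The
twist by $\chi$ is $Y^2=-3f_t(X)$. Put $X=\varphi+3u$ and $Y=9W$. We have
$q'(\varphi)\equiv\varphi^2\pmod3$ and $10\varphi^3+2=4\varphi^5$. By
\eqref{eq:f1}, the new equation is integral and reduces to
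\begin{equation}\label{eq:cubic}
 W^2=\varphi^2u^3+\sqrt5\varphi\,u^2-\varphi^5\delta_0
 \qquad\text{over }\F_9.
\end{equation}
The conjugate substitution gives a second cubic, from a different residue
disc. If $\delta_0$ is a unit, both cubics are smooth. Otherwise each has
one node. The element $\sqrt5\varphi$ has norm $5\equiv-1\pmod3$, so it is
a nonsquare in $\F_9$, and the branches at the nodes are not rational.

Each cubic has arithmetic genus one, so together they make up the geometric
stable fibre. Their coordinates are defined over $F_{\q_3}$. Inertia
therefore acts trivially on that fibre, and Frobenius acts as shown by
\eqref{eq:cubic}. The type is $1$ when $\delta_0$ is a unit and $\St^-$
otherwise.
\end{proof}

\subsection{The prime above $5$}

\begin{lemma}\label{lem:five}
If $\ord_5t\leq-3$, then $\rho_t$ has type $1$ or $\Theta$ at $\q_5$. If
$\ord_5(t-1)\geq3$, then $\rho_t\otimes\kappa$ has type $\St^-$ at $\q_5$.
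\end{lemma}

\begin{proof}
In the first case choose $s$ with $s^3=t/\sqrt5$, and put $X=su$ and
$Y=tW$. The curve becomes
\[
 W^2=u^6-\frac{12}{5s}\,u^5+2\sqrt5\,u^3+1.
\]
With $\ord_5(5)=1$ we have $\ord_5(s)\leq-7/6$, so the reduction is the
smooth curve $W^2=u^6+1$. If $F_{\q_5}(s)$ is unramified over $F_{\q_5}$,
the type is $1$. Otherwise inertia acts through $u\mapsto\zeta_3^iu$. The
quotient again has genus zero, and the type is $\Theta$.

In the second case put $X=(1+\sqrt5u)/2$. Then
\[
 X^2-X-1=\tfrac54(u^2-1),\qquad
 q(X)=\tfrac54+\tfrac32\sqrt5\,u+\tfrac{25}4u^2.
\]
Since $\ord_5(t-1)>5/2$, the identities \eqref{eq:f1} give
\[
 \frac{f_t(X)}{25\sqrt5}\equiv\frac3{32}\,u(u^2-1)^2\pmod{\q_5}.
\]
The twist by $\kappa$ is $Y^2=-\sqrt5\varphi f_t(X)$. Put $Y=5\sqrt5W$ and
use $\varphi\equiv3\pmod{\q_5}$. The reduction is $W^2=3u(u^2-1)^2$, a
stable curve with nodes at $u=\pm1$. Both $3$ and $-3$ are nonsquares
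modulo $5$, so the type is $\St^-$.
\end{proof}

\subsection{The normalized representation}

By \eqref{eq:t} and primitivity, one hypothesis of Lemma~\ref{lem:three}
and one of Lemma~\ref{lem:five} hold for each of (I)--(IV). Put
$\rho=\rho_t\otimes\nu$, with $\nu$ as in the following table. The three
lemmas and \eqref{eq:values} give the other entries. The last columns show
the trace of Frobenius at $\q_2$ modulo $\p$.
\begin{equation}\label{eq:summary}
\begin{array}{c|c|cc|rrr}
 &\nu&\text{type at }\q_3&\text{type at }\q_5&2\mid y&2\mid x&2\mid z\\
 \hline
 \text{(I)}&1&1\text{ or }\Theta&1\text{ or }\Theta&0&-1&-5\\
 \text{(II)}&\kappa&1\text{ or }\Theta&\St^-&0&1&5\\
 \text{(III)}&\chi&1\text{ or }\St^-&1\text{ or }\Theta&0&-1&-5\\
 \text{(IV)}&\chi\kappa&1\text{ or }\St^+&\St^+&0&1&5
\end{array}
\end{equation}
Exactly one of $x,y,z$ is even.

Let $\bar\rho:G_F\to\GL_2(\overline{\F}_p)$ be the semisimplified reduction
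of $\rho$. Its constituents occur in
$J_t[p]\otimes\nu\otimes\overline{\F}_p$. By Lemma~\ref{lem:away}, it is
unramified outside $15p$ and finite flat above $p$.

\section{The newforms of tame type}\label{sec:forms}

\paragraph{Provenance.}
The use of the icosian ring to compute Hilbert modular forms over $F$ is
due to Demb\'el\'e \cite{Dembele}. Fixing the inertial types turns the
computation into character theory.

\medskip
The \emph{type} of a newform is the pair of its types at $\q_3$ and $\q_5$.
We write $\St$ when the sign is not specified.

\begin{proposition}\label{prop:forms}
Let $g$ be a newform over $F$ of parallel weight $2$ and trivial character,
unramified outside $15$, whose type lies in $\{1,\St,\Theta\}^2$. Then one
of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.2em]
\item $g$ has type $(\St,\St)$, and $a_{\q_2}(g)=-3$;
\item $g$ has type $(\Theta,\St)$, and $a_{\q_2}(g)=2$;
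\item $g$ has type $(\St^+,\Theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\II$ be the icosian ring. It is a maximal order of class number one in
the quaternion algebra over $F$ ramified exactly at the two real places.
Its group $\II^1$ of units of reduced norm one has order $120$. Moreover
$\II^\times=\OO^\times\II^1$ and $\II^1/\{\pm1\}\simeq A_5$.

To each local type attach a representation of $\PGL_2(\F_Q)$, where $Q=9$
or $5$. To $1$ attach the trivial representation, and to $\St$ the
Steinberg representation $\St_Q$. To $\Theta$ attach the cuspidal
representation $\Theta_Q$ of the character $\theta$ of $\F_{Q^2}^\times$
given by inertia. This character has order $5$ for $Q=9$ and order $3$ for
$Q=5$. The local component of $g$ contains the attached representation on
restriction to the maximal compact subgroup; see \cite{BH}. The characters
are as follows, where $\lambda,\lambda^Q$ are the eigenvalues of an
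elliptic element:
\begin{equation}\label{eq:characters}
\begin{array}{c|cccc}
 &\text{identity}&\text{unipotent}&\text{split}&\text{elliptic}\\ \hline
 \St_Q&Q&0&1&-1\\
 \Theta_Q&Q-1&-1&0&-\theta(\lambda)-\theta(\lambda)^{-1}.
\end{array}
\end{equation}

Let $\sigma$ be the tensor product of the two representations attached to
$g$. Since the class number is one, the $\sigma$-valued quaternionic forms
of weight $2$ form the space $\sigma^{A_5}$. By the Jacquet--Langlands
correspondence, $g$ gives a nonconstant Hecke eigenvector in this space.

\emph{Dimensions.}
Elements of order $2$ in $A_5$ are split at both primes. Those of order $3$
are unipotent at $\q_3$ and elliptic at $\q_5$. Those of order $5$ are
elliptic at $\q_3$ and unipotent at $\q_5$. The restricted characters are
therefore
\[
\begin{array}{c|rrrrr}
 \text{order}&1&2&3&5&5\\
 \text{class size}&1&15&20&12&12\\ \hline
 \St_9&9&1&0&-1&-1\\
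 \Theta_9&8&0&-1&\alpha&\beta\\
 \St_5&5&1&-1&0&0\\
 \Theta_5&4&0&1&-1&-1
\end{array}
\]
with $\{\alpha,\beta\}=\{\varphi,1-\varphi\}$, the order depending on
$\theta$. Averaging products of these rows gives $\dim\sigma^{A_5}$:
\[
\begin{array}{c|ccc}
 &1&\St_5&\Theta_5\\ \hline
 1&1&0&0\\
 \St_9&0&1&1\\
 \Theta_9&0&1&0.
\end{array}
\]
The upper left entry is the space of constants. So only the three types in
the statement can occur, and in each case the space is a line.

\emph{The operator $T_{\q_2}$.}
On $\sigma^{A_5}$ we have
\begin{equation}\label{eq:trace}
 \operatorname{tr}T_{\q_2}
   =\frac1{120}\sum_{\gamma\in\II,\ \Nrd\gamma=2}
       \operatorname{tr}\sigma(\gamma).
\end{equation}
There are $120(4+1)=600$ such elements $\gamma$, the vertices of a regular
$120$-cell \cite[\S8.7]{Coxeter}. Up to order and signs, the coordinates of
$2\gamma$ are as follows, with the number of occurrences as a subscript:
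\begin{gather*}
 (0,0,2,2)_{24},\quad (1,1,1,\sqrt5)_{64},\quad
 (\varphi^{-2},\varphi,\varphi,\varphi)_{64},\quad
 (\varphi^{-1},\varphi^{-1},\varphi^{-1},\varphi^2)_{64},\\
 (0,\varphi^{-2},1,\varphi^2)_{96},\quad
 (0,\varphi^{-1},\varphi,\sqrt5)_{96},\quad
 (\varphi^{-1},1,\varphi,2)_{192}.
\end{gather*}
Each list is invariant under even permutations, and the reduced trace $s$
of $\gamma$ is the first coordinate of $2\gamma$. The local class of
$\gamma$ is read from the discriminant $s^2-8$. This gives
\begin{equation}\label{eq:normtwo}
\begin{array}{c|rrrrrrrr}
 \pm s&0&1&2&\sqrt5&\varphi^2&\varphi^{-2}&\varphi&\varphi^{-1}\\
 \text{number}&60&120&60&40&40&40&120&120\\ \hline
 \St_9&1&1&1&0&0&0&-1&-1\\
 \Theta_9&0&0&0&-1&-1&-1&\alpha'&\beta'\\
 \St_5&-1&-1&1&-1&-1&-1&1&1.
\end{array}
\end{equation}
For $s=\sqrt5,\varphi^{\pm2}$, the discriminant is exactly divisible by
$\q_3$, so $\gamma$ is a nontrivial unipotent element of $\PGL_2(\F_9)$.
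For $s=\varphi^{\pm1}$, the ratio $r$ of the eigenvalues modulo $\q_3$
satisfies
\[
 r+r^{-1}=s^2/2-2\in\{-\varphi,\varphi^{-1}\}.
\]
Both values occur, and they are the two values of $\zeta_5+\zeta_5^{-1}$.
Hence $\alpha'+\beta'=1$. As a check, each of the three character rows of
\eqref{eq:normtwo} has weighted sum zero, as the zero entries of the
dimension table require.

Formula \eqref{eq:trace} now gives
\[
 \frac{-60-120+60-120-120}{120}=-3,\qquad
 \frac{40+40+40+120(\alpha'+\beta')}{120}=2
\]
for $\St_9\otimes\St_5$ and $\Theta_9\otimes\St_5$ respectively. This
proves (a) and (b). The first value agrees with the base change of the
classical newform of level $15$, which has $a_2^2-4=-3$.

\emph{The sign in \textnormal{(c)}.}
The elliptic curve $y^2+y=x^3+x^2+2x+4$ has $c_4=-80$ and
$\Delta=-3^55^2$. It has multiplicative reduction at $3$, which becomes
split over the unramified quadratic extension $F_{\q_3}$. At $\q_5$ it has
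potentially good reduction and discriminant of valuation $4$, so inertia
has order $3$. By modularity over $\Q$ and quadratic base change, it gives
a newform over $F$ of type $(\St^+,\Theta)$. The corresponding space is a
line, so this is the only newform of type $(\St,\Theta)$.
\end{proof}

\section{The reducible alternative}\label{sec:reducible}

\paragraph{Provenance.}
The control of the two characters by a totally positive unit is standard,
and is used for $p=7$ in \cite[\S6.2]{Chocian}. The contradiction here
comes from the signs in \eqref{eq:summary}.

\begin{proposition}\label{prop:reducible}
If $\bar\rho$ is reducible, then the equation is \textnormal{(IV)} and $z$
is even.
\end{proposition}

\begin{proof}
Write $\bar\rho=\psi\oplus\psi'$, where $\psi\psi'$ is the mod $p$
cyclotomic character $\omega$. Type $\Theta$ cannot occur, so inertia at
$\q_3$ and $\q_5$ acts unipotently on $\rho$. Both characters are therefore
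unramified at all finite primes not above $p$.

The prime $p$ is unramified in $F$. Let $\tau_1,\tau_2$ be the two ring
homomorphisms $\OO/p\OO\to\overline{\F}_p$. By Raynaud's classification
\cite[Corollary~3.4.4]{Raynaud}, with a suitable normalization of the
reciprocity map, $\psi$ is given on the local units above $p$ by
\[
 u\longmapsto\tau_1(u)^{r_1}\tau_2(u)^{r_2},\qquad r_1,r_2\in\{0,1\}.
\]
The exponents of $\psi'$ are $1-r_1$ and $1-r_2$. By global reciprocity,
the displayed expression equals $1$ at the totally positive unit
$\varphi^2$. If $r_1\neq r_2$, then $\tau_i(\varphi^2)=1$ for some $i$.
This is impossible, because $\varphi^2-1=\varphi$ is a unit.

So one of $\psi,\psi'$ is unramified at every finite prime. It is trivial,
since the narrow class number is one. Hence $\bar\rho=1\oplus\omega$, and
the traces of Frobenius at $\q_2$ and $\q_5$ are $5$ and $6$.

Compare these with \eqref{eq:summary}. For (I) and (III), the trace at
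$\q_2$ makes $p$ divide $5$, $6$ or $10$. For (II), the trace at $\q_5$ is
$-6$, so $p\mid12$. For (IV) with $z$ odd, the trace at $\q_2$ makes $p$
divide $5$ or $4$. Each conclusion contradicts $p\geq7$.
\end{proof}

\section{The irreducible alternative}\label{sec:irreducible}

\paragraph{Provenance.}
This section combines (M) and (L) with the calculations of
Sections~\ref{sec:reduction} and~\ref{sec:forms}.

\begin{proposition}\label{prop:irreducible}
The representation $\bar\rho$ cannot be irreducible.
\end{proposition}

\begin{proof}
Suppose that it is. By (M), Lemma~\ref{lem:away} and (L), it arises from a
newform $g$ of parallel weight $2$ and trivial character whose level
divides the part of the conductor of $\rho$ supported on $\{\q_3,\q_5\}$.

Let $\q\in\{\q_3,\q_5\}$. If $\rho$ has type $1$ at $\q$, then so does $g$.
If $\rho$ has type $\St$, then $g$ has type $1$ or $\St$. Suppose that
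$\rho$ has type $\Theta$. Then the local representation of $g$ is
irreducible with conductor exponent at most two, and so is tame. Its
determinant is unramified, so its inertial characters have order dividing
$N\q+1\in\{10,6\}$. This order is prime to $p$ and is preserved by
reduction. Thus $g$ also has type $\Theta$.

We can now apply Proposition~\ref{prop:forms} to each row of
\eqref{eq:summary}.

For (I), the type of $g$ lies in $\{1,\Theta\}^2$, and there is no such
form.

For (II), only the type $(\Theta,\St)$ is possible. The trace at $\q_2$
gives $2\equiv0$, $1$ or $5\pmod p$, which is false.

For (III), only the type $(\St^+,\Theta)$ is possible. Then $\rho$ is
ramified at $\q_3$, and so has type $\St^-$ there. Comparing the traces on
the local semisimplifications gives $10\equiv-10\pmod p$, which is false.

For (IV), only the type $(\St,\St)$ is possible. The trace at $\q_2$ gives
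$-3\equiv0$, $1$ or $5\pmod p$, which is again false.
\end{proof}

\section{The exponent seven}\label{sec:seven}

\paragraph{Provenance.}
The cover $\Phi$ is that of Dahmen--Siksek. The statements (P), (R) and (Q)
below are quoted. They come from the machine computations behind Chocian's
theorem, which we have not repeated. The new step is
Lemma~\ref{lem:local}.

\subsection{The septic algebra}

For $\eta\in\Q\setminus\{0,1\}$, put
\[
 \Phi(T)=15T^7-35T^6+21T^5,\qquad
 \mathcal A_\eta=\Q[T]/(\Phi(T)-\eta).
\]
This \'etale algebra has exactly one real embedding. Call
$\eta\in\Q_\ell\setminus\{0,1\}$ \emph{$\ell$-standard} if $\eta=X^5/Z^7$
for a solution of $X^5+Y^3=Z^7$ in coprime elements of $\Z_\ell$. This
holds exactly when
\begin{equation}\label{eq:standard}
 \ord_\ell\eta\in5\Z_{>0},\quad\text{or}\quad
 \ord_\ell(\eta-1)\in3\Z_{>0},\quad\text{or}\quad
 \ord_\ell\eta\in7\Z_{<0},\quad\text{or}\quad
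 \eta,\,\eta-1\in\Z_\ell^\times.
\end{equation}
Indeed, unit coefficients can be absorbed. To see this, take an equation
$u_1X^5+u_2Y^3=Z^7$ with $u_1,u_2\in\Z_\ell^\times$ and multiply it by
$u_1^{84}u_2^{35}$. The three coefficients become a fifth power, a cube and
a seventh power.

If $\eta$ is $\ell$-standard and $\ell\nmid105$, then $\mathcal A_\eta$ is
unramified at $\ell$. For $\ell=2$ its local degrees are $[1,2,4]$ or
$[1,3,3]$. See \cite[\S\S2, 4]{Chocian}. The global inputs are the
following.

\begin{description}[leftmargin=2.4em]
\item[(P)] Let $L$ be a septic field with one real place, unramified
outside $\{3,5,7\}$. Suppose that, for each $\ell\in\{2,3,5,7\}$, the
algebra $L\otimes\Q_\ell$ is defined by $\Phi(T)-\eta_\ell$ for some
$\ell$-standard $\eta_\ell$. Then $L$ is one of the fields
$\Q(\sqrt[7]{3^i5})$, $1\leq i\leq6$, or the field $L_0$ defined by
\[
 h(T)=T^7-483T^2+3955T-3945.
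\]
This is \cite[Theorem~3.50]{Putz}, with the local algebras of
\cite[\S3]{DS}, as used in \cite[\S6]{Chocian}.

\item[(R)] For no $\eta\in\Q\setminus\{0,1\}$ is $\mathcal A_\eta$ one of
the six fields $\Q(\sqrt[7]{3^i5})$. This is the content of the Fano
resolvent construction and the rational-parameter theorem of
\cite[\S6.1]{Chocian}.

\item[(Q)] If $\eta\in\Q\setminus\{0,1\}$ and $\Q(\sqrt{-35})$ is a direct
factor of $\mathcal A_\eta$, then
\[
 \eta=\frac{7^4}{5^2}\qquad\text{or}\qquad
 \eta=\frac{2\cdot3^{16}\cdot7^4\cdot17\cdot19^{10}\cdot23}
           {5^2\cdot29^7\cdot139^7}.
\]
See \cite[\S5]{DS} and \cite[\S4]{Chocian}.
\end{description}

\subsection{Admissible coefficients give no new local algebras}

Take a primitive solution of $Ax^3+By^5=Cz^7$ with $(A,B,C)$ admissible,
and put
\[
 \eta=\frac{By^5}{Cz^7},\qquad\text{so that}\qquad
 1-\eta=\frac{Ax^3}{Cz^7}.
\]

\begin{lemma}\label{lem:local}
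For every prime $\ell$, the algebra $\mathcal A_\eta\otimes\Q_\ell$ is
defined by $\Phi(T)-\eta_\ell$ for some $\ell$-standard $\eta_\ell$. For
$\ell\mid ABC$ it is given by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
 \text{case}&\text{valuation}&\text{Newton vertices}&
   \mathcal A_\eta\otimes\Q_\ell\\ \hline
 3\mid B&\ord_3\eta=m&(0,m),(5,1),(6,0),(7,1)&
   \Q_3(\sqrt[5]3)\times\Q_3^2\\
 3\mid C&\ord_3\eta=-m&(0,-m),(7,1)&\Q_3(\sqrt[7]3)\\
 5\mid A&\ord_5(\eta-1)=m&(0,m),(3,1),(5,0),(7,1)&
   \Q_5(\sqrt[3]5)\times\Q_5(\sqrt{10})^2\\
 5\mid C&\ord_5\eta=-m&(0,-m),(7,1)&\Q_5(\sqrt[7]5)\\
 7\mid A&\ord_7(\eta-1)=m&(0,m),(3,1),(7,0)&
   \Q_7\bigl(\sqrt[3]{\tfrac{\eta-1}{35}}\bigr)\times
   \Q_7\bigl(\sqrt[4]{-\tfrac73}\bigr)\\
 7\mid B&\ord_7\eta=m&(0,m),(5,1),(7,0)&
   \Q_7(\sqrt[5]7)\times\Q_7(\sqrt{-35})
\end{array}
\]
\end{lemma}

\begin{proof}
If $\ell\nmid ABC$, then $\eta$ itself satisfies \eqref{eq:standard}.
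Otherwise $m$ is the valuation of the relevant coefficient plus a
nonnegative multiple of the corresponding exponent. Thus $m$ satisfies the
same inequality and incongruence as in \eqref{eq:admissible}.

When $\ell\mid BC$, we take the Newton polygon of $\Phi(T)-\eta$. When
$\ell\mid A$, we take that of
\[
 \Phi(1+S)-\eta=(1-\eta)+35S^3+105S^4+126S^5+70S^6+15S^7.
\]
The inequalities for $m$ give the listed vertices. The incongruences say
that the first side has height prime to its length, and this is evident for
the other sides. All the lengths are prime to $\ell$.

Such a side, joining the coefficients $c_i$ and $c_{i+n}$, contributes the
field obtained by adjoining an $n$th root of $-c_i/c_{i+n}$. This is
because principal units are $n$th powers. Moreover, if $n$ is prime to
$\ell(\ell-1)$, then every unit of $\Z_\ell$ is an $n$th power. These two
facts give the last column.

Outside the fifth row, the algebra does not depend on $\eta$. It is
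obtained from a standard parameter by taking $m=10,7,3,7,5$ in rows
$1,2,3,4,6$ respectively. In the fifth row, $(\eta-1)/35$ has valuation
prime to $3$. After inverting it if necessary and multiplying by a cube, we
obtain an element $w$ of valuation $2$ that defines the same cubic field.
Then $\eta_7=1+35w$ is $7$-standard and gives the same algebra.
\end{proof}

\subsection{The global algebra}

\begin{proposition}\label{prop:field}
Under the hypotheses of Theorem~\ref{thm:seven}, $\mathcal A_\eta$ is a
field and is not isomorphic to $L_0$.
\end{proposition}

\begin{proof}
The degrees of the global factors are obtained by grouping the local
degrees in Lemma~\ref{lem:local}. If $C>1$, then $\mathcal A_\eta$ is
totally ramified at $3$ or $5$, and is a field. If $7\mid B$, the local
degrees at $7$ are $[5,2]$. In the remaining case $3\mid B$ and $A>1$. The
local degrees are then $[5,1,1]$ at $3$, and either $[3,2,2]$ at $5$ or
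$[3,4]$ at $7$.

So if $\mathcal A_\eta$ is not a field, it is the product of a quintic
field and a quadratic field $K$ ramified at $5$ or $7$. We identify $K$ as
in \cite[Proposition~4.2]{DS}. It is imaginary, since the quintic factor
uses the only real embedding. It is unramified outside $\{3,5,7\}$. It is
inert at $2$, since there is only one linear factor over $\Q_2$. Its
discriminant is therefore $-3$ or $-35$, and the ramification forces $-35$.

The two values in (Q) have $\ord_5\eta=-2$. For an admissible triple,
however, $\ord_5\eta$ is either nonnegative or at most $-3$. This
contradiction shows that $\mathcal A_\eta$ is a field.

It remains to examine $L_0$. We have
\[
 h\equiv T(T^2+1)^3\pmod3,\qquad h\equiv T^2(T+2)^5\pmod5.
\]
Thus neither $3$ nor $5$ is totally ramified in $L_0$, and some prime above
$3$ has even residue degree. This excludes the cases $C>1$ and $3\mid B$.
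Finally,
\[
 h(4+U)=7^2\cdot419+7^2\cdot587\,U+7^2\cdot429\,U^2
          +35\cdot4^4U^3+\cdots+U^7
\]
has $7$-adic Newton vertices $(0,2),(3,1),(7,0)$. The local degrees of
$L_0$ at $7$ are therefore $[3,4]$, which excludes the case $7\mid B$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Attach $\bar\rho$ to a primitive solution of one of (I)--(IV). It is
reducible by Proposition~\ref{prop:irreducible}. By
Proposition~\ref{prop:reducible}, the equation is (IV) and $z$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hasse}]
Real solubility is clear. At any prime $\ell$, two of the coefficients are
units; set the third variable equal to zero. The resulting equation
$u_1X^m+u_2Y^n=0$ has coprime odd exponents. It has the unit solution
$X=w^i$, $Y=-w^j$, where $w=u_2/u_1$ and $mi-nj=1$.

Now let $(x,y,z)$ be an integer solution with $\gcd(x,y,z)=1$. A prime
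$\ell$ dividing two terms divides all three, and so is $3$ or $5$. It then
divides the two variables whose coefficients are prime to $\ell$, and hence
not the third variable. The third term has valuation exactly $4$. Each of
the other two has valuation $3$ or at least $5$, and only the cubic term
can have valuation $3$. The least valuation is thus attained just once,
which is impossible.

The terms are therefore pairwise coprime. None is zero, since the other two
would then both be $\pm1$. This contradicts Theorem~\ref{thm:main} with
$a=b=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Suppose that there is a primitive solution. By Lemma~\ref{lem:local} and
Proposition~\ref{prop:field}, the algebra $\mathcal A_\eta$ satisfies the
hypotheses of (P) and is not $L_0$. It is therefore one of the six pure
fields, contrary to (R).
\end{proof}

\section{Concluding remarks}

The natural complete statement would list the primitive solutions of
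\eqref{eq:general} for all $p\geq7$ and all coefficients composed of $3$
and $5$. We have not proved this. By \eqref{eq:examples} the list is not
empty, and three restrictions remain in Theorem~\ref{thm:main}.

First, we do not treat $a\leq2$ or $b\leq2$, nor coefficients with
$3\mid A$ or $5\mid B$. The tame models of Section~\ref{sec:reduction} do
not cover these cases. Second, we do not allow other primes in the
coefficients, since they enlarge the level.

Third, equation (IV) with $z$ even is left open, except in the cases of
Theorem~\ref{thm:seven} and those covered by Beal's conjecture.
Proposition~\ref{prop:irreducible} and the proof of
Proposition~\ref{prop:reducible} show that such a solution has
$\bar\rho=1\oplus\omega$. This is also the representation of the degenerate
solution $(1,-1,0)$, so the comparisons of traces used here cannot exclude
it. For $p=7$, Chocian's rational-parameter theorem supplies the missing
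global argument in the admissible cases.

\end{document}
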